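\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\VCSP}{\textup{\textsc{p-VCSP}}}
\newcommand{\Clique}{\textup{\textsc{Clique}}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\SW}{\#\mathrm{W}[1]}
\newcommand{\MW}{\mathrm{Mod}_p\mathrm{W}[1]}

\title{Parameterised VCSPs on Every Finite Domain:\\ A Classification in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of computing the total weight of those assignments to a constraint satisfaction instance that give a non-zero value to exactly $k$ variables, parameterised by $k$. Aivasiliotis, G\"obel and Roth classified this problem for symmetric Boolean constraints when every variable occurs boundedly often. They left unbounded occurrences open, both for bounded and for unbounded arity.

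We classify the problem with unbounded occurrences on every finite domain. We assume neither symmetry nor positivity, and no auxiliary constraints. The classification covers arbitrary, possibly infinite, languages given by tables, and finite sets of signatures that combine ordered arguments with symmetric groups of arguments of unbounded size.

For algebraic complex weights the problem is fixed-parameter tractable if every signature satisfies a weighted form of Marx's weak separability, and $\SW$-hard otherwise. We also prove a dichotomy for weights in any finite field, where symmetries of order $p$ create further tractable cases, and a dichotomy for counting solutions modulo any integer. For finite languages of fixed arities all three criteria are decidable.
\end{abstract}

\section{Introduction}

The classical complexity of counting constraint satisfaction problems ($\#$CSPs) was settled in three stages. Creignou and Hermann~\cite{CH} treated Boolean relations. Bulatov~\cite{Bul} treated relations on every finite domain, and Dyer and Richerby~\cite{DR} showed that his criterion is decidable. Finally, Cai and Chen~\cite{CC} allowed algebraic complex weights. In each case a language is either solvable in polynomial time or $\#\mathrm{P}$-hard.

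This paper proves the counterpart of the last of these theorems for the parameterisation by solution size. It also proves such a theorem for modular counting, where, to our knowledge, no classical dichotomy for all finite domains has been published.

\subsection{Parameterising VCSPs by Solution Size}

Let $D$ be a finite domain with a distinguished value $0$, and put $D^+=D\setminus\{0\}$. Weights lie in a fixed field $K$, which is a number field or a finite field. The following definition contains both ordinary constraint functions and the symmetric signatures of~\cite{AGR,AGRS}.

\begin{definition}[Signatures]
A \emph{signature} $s$ has finitely many slots, each of which is a \emph{port} or a \emph{bundle}. An \emph{input} gives each slot a finite multiset of values from $D^+$, with at most one element in each port. The signature maps inputs to $K$. We write $0$ for the empty input. Inputs are \emph{compatible} if no port is occupied by two of them, and then their sum is taken slot by slot. A \emph{bundle input} is an input that occupies no port.
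\end{definition}

A \emph{constraint} attaches one variable to each port of a signature and any finite multiset of variables to each bundle. Variables may be repeated. An assignment $\sigma$ turns the constraint into an input: replace the variables by their values and discard the zeros. The \emph{weight} $W(\sigma)$ is the product of the resulting signature values over all constraints. The \emph{size} $|\sigma|$ is the number of variables with a non-zero value.

A signature without bundles is just a function $D^r\to K$. A Boolean signature with one bundle and no ports is a function $\mathbb N\to K$ of the Hamming weight. The clause $x\to(y_1\vee\dots\vee y_j)$ uses one port and one bundle. Linear equations of any length over a finite field use one bundle for each coefficient.

\begin{definition}[Parameterised VCSPs]
A \emph{language} $\F$ is either
\begin{itemize}
\item a finite set of signatures, each computable in time polynomial in the number of elements of its input, or
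\item an arbitrary set of signatures without bundles, in which case every constraint comes with the table of its signature.
\end{itemize}
The problem $\VCSP(\F)$ receives a list $I$ of variables and constraints over $\F$, and a parameter $k$. It asks for
\[
Z_k(I)=\sum_{|\sigma|=k}W(\sigma).
\]
\end{definition}

As in~\cite{AGR}, ``valued'' refers to this sum of products and not to optimisation.

\subsection{Existing Results for Parameterised CSPs}

Marx~\cite{Marx} showed that deciding whether a Boolean CSP has a solution of size $k$ is fixed-parameter tractable (FPT) if all relations are \emph{weakly separable}, and $\mathrm{W}[1]$-hard otherwise. Bulatov and Marx~\cite{BM} obtained a decision dichotomy on all finite domains, for finite languages that are closed under substitution of constants. Their criterion is considerably more involved, and they show that the closure assumption can change the complexity. Creignou and Vollmer~\cite{CV} classified the decision and counting problems for circuits and formulas over a fixed set of Boolean connectives.

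Weights were studied through parameterised holant problems. Aivasiliotis, G\"obel, Roth and Schmitt~\cite{AGRS} classified symmetric Boolean signatures when every variable occurs twice. Aivasiliotis, G\"obel and Roth~\cite{AGR} extended this to any bounded number of occurrences. They name two cases that their methods do not reach: unbounded occurrences with bounded arity, and unbounded occurrences with unbounded arity.

\subsection{Further Related Work on Modular Counting}

Faben and Jerrum~\cite{FJ} observed that, when counting modulo a prime $p$, one may restrict the domain to the fixed points of an automorphism of order $p$. Bulatov and Kazeminia~\cite{BK22} proved that this explains all additional tractable cases of counting graph homomorphisms. For general CSPs it does not~\cite{KB}, and dichotomies have been obtained for three-element and for conservative domains~\cite{BK25}. Parameterised modular counting has mainly been studied for subgraph problems~\cite{CDH,PRSSV}.

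\subsection{Our Contributions}

Tractability is governed by two local conditions.

\begin{definition}[Separable Signatures]
A signature $s$ is \emph{separable} if the following hold for all compatible inputs $a,b,c$.
\begin{itemize}
\item[(S1)] If $s(c)\ne0$ and $s(c+a)\neq0$, then $s(c)\,s(c+a+b)=s(c+a)\,s(c+b)$.
\item[(S2)] If $s(c)=0$ and $b$ is a bundle input, then $s(c+b)=0$.
\end{itemize}
A set of signatures is separable if all its members are.
\end{definition}

Condition (S2) is vacuous in the absence of bundles. For Boolean relations, (S1) is Marx's weak separability.

\begin{theorem}[Complex Weights]\label{thm:zero}
Let $K$ be a number field and let $\F$ be a language on any finite domain.
\begin{enumerate}
\item If $\F$ is separable, then $\VCSP(\F)$ is FPT.
\item Otherwise $\VCSP(\F)$ is $\SW$-hard.
\end{enumerate}
\end{theorem}

This settles both open cases of~\cite{AGR} in their VCSP formulation, on all finite domains. It does not subsume the results of~\cite{AGR}, since our hard instances have unbounded occurrences and may repeat variables in a scope.

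Positive characteristic needs three more notions.
\begin{itemize}
\item A \emph{pinning} of $s$ is obtained by choosing an input $c$, deleting a set of ports that includes those occupied by $c$, and mapping $a$ to $s(c+a)$. If only the occupied ports are deleted, we write $s_c$.
\item A \emph{base} of $s$ is a bundle input $b$ with $s(b)\ne0$, where $b=0$ is allowed. We write $\F^\circ$ for the set of all pinnings of members of $\F$ that have a base. Without bundles, these are the pinnings that are non-zero on the all-zero tuple.
\item A \emph{subdomain} is a set $V\subseteq D$ containing $0$, and $\F|_V$ is the restriction of $\F$ to it. An \emph{automorphism} of $\F$ is a permutation $\pi$ of $D$ with $\pi(0)=0$ and $s(\pi a)=s(a)$ for all $s\in\F$ and all inputs $a$. Its fixed points form a subdomain $\Fix(\pi)$.
\end{itemize}

\begin{definition}[Tame Languages]\label{def:tame}
Let $p$ be a prime or $0$. Put $\LL_0=\F^\circ$. While $\LL_j$ has an automorphism $\pi_j$ of order $p$, put $\LL_{j+1}=(\LL_j|_{\Fix(\pi_j)})^\circ$. For $p=0$ no step is taken. We call $\F$ \emph{$p$-tame} if some run of this process ends with a separable set.
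\end{definition}

\begin{theorem}[Finite Fields]\label{thm:p}
Let $K$ be a finite field of characteristic $p$ and let $\F$ be a language on any finite domain. Obtain $\F'$ from $\F$ by restricting to the fixed points of automorphisms of order $p$ until none is left.
\begin{enumerate}
\item If $\F'$ is $p$-tame, then $\VCSP(\F)$ is FPT.
\item Otherwise $\VCSP(\F)$ is $\MW$-hard.
\end{enumerate}
\end{theorem}

\begin{example}
Automorphisms are used twice, and the second use matters. On $\{0,1,2\}$ take the relations ``$x=1$ or $y=1$'' and ``$x=0$ or $y=0$''. The language has no non-trivial automorphism and is not separable, so exact counting is $\SW$-hard. However, the only pinnings of the first relation that have a base are constant. Hence $\F^\circ$ admits the swap of $1$ and $2$, and counting modulo $2$ is FPT.
\end{example}

\begin{theorem}[All Moduli]\label{thm:m}
Let $\F$ be a language of $\{0,1\}$-valued signatures on any finite domain, and let $m\ge2$. Counting the solutions of size $k$ modulo $m$ is FPT, or it is $\MW$-hard for some prime $p$ dividing $m$.
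\end{theorem}

The criterion for Theorem~\ref{thm:m} is given in Section~\ref{sec:moduli}. If $\F$ is finite and has no bundles, then it has finitely many pinnings, so all three criteria are decidable. For such $\F$ we also show that the hard cases of Theorems~\ref{thm:zero} and~\ref{thm:p} are equivalent to counting cliques, exactly or modulo $p$ respectively.

We give two applications. The first concerns the Taylor coefficients of the partition function of a spin system.

\begin{corollary}
Let $A$ be a symmetric $D\times D$ matrix over a number field, viewed as a signature with two ports. Then $\VCSP(\{A\})$ is FPT if $A_{00}=0$, or if every row $d$ with $A_{d0}\neq0$ is a multiple of row $0$. Otherwise it is $\SW$-hard.
\end{corollary}
\begin{proof}
If $c\neq0$, then $a=0$ or $b=0$, and (S1) is trivial. For $c=0$, (S1) is the stated condition.
\end{proof}

\begin{corollary}
Let $q$ be a prime power and $p$ a prime not dividing $q-1$. Given a parity-check matrix over $\mathbb F_q$, it is $\MW$-hard to count the codewords of weight $k$ modulo $p$.
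\end{corollary}
\begin{proof}
Let $\F$ consist of the signature for homogeneous linear equations on $D=\mathbb F_q$. Its automorphisms are the $q-1$ scalar multiplications, so $\F'=\F$. The set $\F^\circ$ contains all inhomogeneous equations, so its only automorphism is the identity. It is not separable, since the equation $x-y=0$ witnesses a failure of (S2).
\end{proof}

If $p$ divides $q-1$, the count is $0$ for every $k\geq1$, so the condition on $p$ is exact.

\subsection{Our Techniques}

The algorithm starts from the bounded search tree for minimal solutions of Marx~\cite{Marx} and Bulatov and Marx~\cite{BM}, which reduces the problem to a sum over a graph of bounded degree. Such sums are often evaluated through the logarithm of the generating function, as by Patel and Regts~\cite{PR}. Logarithms are unavailable in characteristic $p$, so we use a recursion on ratios in the style of Weitz~\cite{Weitz}.

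The hardness proof uses blocks with one variable for each value, in the spirit of the gadgets of~\cite{BM}, together with Dedekind interpolation (see~\cite{BLR}). Our lemma on constants belongs to the family of results of Lov\'asz~\cite{Lov} and Cai and Govorov~\cite{CG}, with the solution size acting as a formal vertex weight. The main new ingredient is a decomposition of the domain into \emph{components}. It shows that the number of ways to activate a block divides the order of an automorphism group. This replaces positivity, and it is why one proof works over all our fields.

\subsection{Conclusion and Future Work}

In characteristic zero, counting by solution size has a simpler boundary than deciding: constants are free, and separability is the only source of tractability. In positive characteristic, symmetries of order $p$ are the only further source.

Two questions remain. First, Theorem~\ref{thm:m} is unweighted, and we do not classify weights in finite rings that are not fields. Second, some signatures with bundles are even $\mathrm{W}[2]$-hard~\cite{AGR}, and we do not determine which hard cases are equivalent to counting cliques.

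\section{Technical Overview}

\subsection{Tractability}
Constraints that vanish when all their ports are zero are removed by branching. In what remains, (S1) makes the weight multiplicative over minimal solutions, and (S2) ensures that each variable lies in few of these. So the weight of a support factorises over its connected components in a graph of bounded degree.

\subsection{Hardness}
We first show that constants can be simulated at the cost of a factor $|\Aut(\F)|$. This lets us work with $\F^\circ$. We then reduce from counting cliques, with one colour class for each vertex and each edge of the clique. Each candidate vertex or edge is represented by a block of variables. A failure of (S1) or (S2) detects whether a chosen edge contains a chosen vertex.

The difficulty is to control the blocks. The non-zero variables of a colour class might be spread over several blocks, they might take unintended values, and the unintended assignments might cancel the intended ones. We therefore index each block by a component, which is a maximal set of values that the signatures cannot split into independent parts. Interpolation then removes all spread-out assignments. For a suitably chosen component, the surviving ones form a single orbit of the automorphism group, and they all behave alike in the reduction.

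\subsection{Composite Moduli}
Modulo $p^e$, a symmetry of order $p$ costs one factor $p$ but does not make a term vanish. We expand the count into counts over subdomains, discarding terms whose coefficient is annihilated by the order of the automorphism group. Either all remaining terms are tame, or a largest term that is not tame can be isolated modulo $p$.

\section{Preliminaries}

\subsection{Parameterised Counting Complexity}
All reductions are FPT Turing reductions. The problem $\#\Clique$ asks for the number of $k$-cliques in a graph, and $\#_p\Clique$ asks for this number modulo $p$. A problem is $\SW$-hard if $\#\Clique$ reduces to it~\cite{FG}, and $\MW$-hard if $\#_p\Clique$ does~\cite{PRSSV}. An FPT algorithm for $\#_p\Clique$ would give randomised FPT algorithms for all of $\mathrm W[1]$ (see~\cite{CDH}). We say \emph{hard over $K$} for whichever notion matches the characteristic of $K$.

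We assume $|D|\geq2$ for the original language. We write $N$ for the length of an instance, $n$ for its number of variables, and $r\geq 1$ for a bound on the number of ports per constraint. For finite languages $r$ is constant, and for tables $r\le\log_2N$. In both cases $r^{g(k)}$ is FPT-bounded for every computable $g$.

\subsection{Pinnings and Automorphisms}
Pinnings and restrictions are stored as the original signature together with the substituted constants, so they can be evaluated in polynomial time. An instance over pinnings of $\F$ is the same as an \emph{instance with constants}, in which some arguments of the constraints are elements of $D$. We call $\LL$ \emph{closed} if $\LL^\circ=\LL$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $\F^\circ$ is closed, and it is separable if and only if $\F$ is.
\item[(b)] Let $\LL$ be closed and $s\in\LL$. If $s(c+b)\ne0$ for some bundle input $b$, then $s_c\in\LL$. Pinning ports of $s$ to $0$ also gives a member of $\LL$.
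\item[(c)] If $\pi$ is an automorphism of order $p$ and $K$ has characteristic $p$, then $Z_k(I)$ is unchanged by restricting the domain to $\Fix(\pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A pinning of a pinning is a pinning, and pinnings of separable signatures are separable. If $s$ violates (S1) or (S2) at $c$, then $s_c$ has a base and violates the same condition at $0$. This gives (a). In (b), the pinnings in question have bases. In (c), $\pi$ preserves size and weight, and the assignments that it does not fix form orbits of length $p$.
\end{proof}

\subsection{Dedekind Interpolation}

\begin{lemma}\label{lem:ded}
Let $\Omega$ be a finite set, $\omega_0\in\Omega$, and let $M$ be a set of functions $\Omega\to R$. Assume that $R$ is a field, or that $R=\mathbb Z/p^e$ and the functions are $\{0,1\}$-valued. Then the indicator of $\{\omega: g(\omega)=g(\omega_0)\text{ for all }g\in M\}$ is a polynomial over $R$ in finitely many members of $M$.
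\end{lemma}
\begin{proof}
For each $\omega$ outside this set choose $g\in M$ with $g(\omega)\ne g(\omega_0)$, and multiply the functions $(g-g(\omega))/(g(\omega_0)-g(\omega))$.
\end{proof}

\section{A Complete Parameterised Classification over Fields}

\subsection{Tractability Results}

\begin{lemma}\label{lem:sep}
If all signatures of an instance $I$ are separable and have a base, then $Z_k(I)$ can be computed in FPT time.
\end{lemma}
\begin{proof}
By (S2), every signature satisfies $s(0)\ne0$. Put $w(\sigma)=W(\sigma)/W(0)$, and call $\sigma$ a \emph{solution} if $w(\sigma)\neq0$. For assignments $\sigma,\tau$ with disjoint supports, (S1) gives
\begin{equation}\label{eq:mult}
w(\sigma)\ne0\quad\Longrightarrow\quad w(\sigma+\tau)=w(\sigma)\,w(\tau).
\end{equation}
An \emph{atom} is a non-zero solution from which no other non-zero solution arises by setting variables to $0$. By~\eqref{eq:mult}, the solutions are exactly the sums of atoms with disjoint supports.

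We list the atoms of size at most $k$ whose support contains a given variable $x$. Start by giving $x$ a non-zero value. If the current assignment is not a solution, choose a constraint that vanishes. By (S2), every solution extending the current non-zero values must make a further port variable of this constraint non-zero. Branch on that variable and its value, and stop at solutions or at size $k$. The tree has at most $(r|D|)^k$ leaves, and every atom sought is one of them. Minimality is tested by trying all subsets of the support.

Join two variables in a graph $H$ if they lie in the support of a common atom of size at most $k$. The degree of $H$ is at most $\Delta=k(r|D|)^k$. Let $|\sigma|\le k$, and let $\sigma_1,\dots,\sigma_j$ be the restrictions of $\sigma$ to the connected components of its support in $H$. If $\sigma$ is a solution, each $\sigma_i$ is a sum of atoms and hence a solution. If all $\sigma_i$ are solutions, so is $\sigma$. Thus $w(\sigma)=\prod_iw(\sigma_i)$ in every case.

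Let $\varphi(S)$ be the sum of $w(\sigma)$ over all $\sigma$ with support $S$. Working modulo $t^{k+1}$, put $P_U=\sum_{S\subseteq U}\varphi(S)t^{|S|}$ for a set $U$ of variables. Its constant term is $1$, so it is invertible. For $x\in U$, splitting off the component of $x$ gives
\[
\frac{P_U}{P_{U\setminus\{x\}}}=1+\sum_S\varphi(S)\,t^{|S|}\,\frac{P_{U\setminus N_H[S]}}{P_{U\setminus\{x\}}}.
\]
Here $S$ ranges over the connected subsets of $U$ of size at most $k$ that contain $x$, and $N_H[S]$ is the closed neighbourhood. Deleting vertices one at a time writes the last quotient as the inverse of a product of at most $k(\Delta+1)$ ratios of the form on the left. These are needed to lower precision in $t$. The recursion therefore has depth at most $k$ and fan-out at most $(k(\Delta+1))^k$.

For the set $X$ of all variables, $P_X$ is a product of $n$ such ratios, and $Z_k(I)$ is $W(0)$ times its coefficient of $t^k$. Every coefficient that occurs is a sum of $f(k)\,n^{O(k)}$ signed products of at most $k$ values $w(\sigma)$. The constraints take only polynomially many values in total, so in a number field the $w(\sigma)$ have a common denominator of polynomial length. Hence all bit lengths are FPT-bounded.
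\end{proof}

\begin{lemma}\label{lem:tame}
Let $K$ have characteristic $p\ge0$ and let $\F$ be $p$-tame. Then $Z_k(I)$ can be computed in FPT time for instances $I$ with constants. If $p>0$ and $\F$ is $\{0,1\}$-valued, then for each fixed $e$ the number of solutions of size $k$ can be computed modulo $p^e$ in FPT time.
\end{lemma}
\begin{proof}
Fix a run $\LL_0,\dots,\LL_\ell$ of Definition~\ref{def:tame} with $\LL_\ell$ separable, and let $D_j$ be the domain of $\LL_j$. An instance of \emph{level $j$} has domain $D_j$, and its signatures are pinnings of members of $\F$ (if $j=0$) or of $\LL_{j-1}|_{D_j}$ (if $j>0$). If $j<\ell$, some variables may also be \emph{confined} to $D_{j+1}$. We solve such instances recursively.

Call a constraint \emph{blocked} if its signature vanishes on all bundle inputs with at most as many elements as the constraint has arguments. This can be tested in polynomial time, since the number of bundles is bounded. A blocked constraint vanishes unless one of its port variables is non-zero. Branch on the first such variable and its value, set the earlier ones to $0$, substitute, and decrease $k$. Discard branches that violate a confinement or exceed the size bound. The branches are disjoint and cover all assignments of non-zero weight. We obtain at most $(r|D|)^k$ instances without blocked constraints. All their signatures have bases, so they lie in $\LL_j$.

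If $j=\ell$, apply Lemma~\ref{lem:sep}, over $\mathbb Q$ if we count modulo $p^e$. If $j<\ell$, the assignments fixed by $\pi_j$ form an instance of level $j+1$. The others form orbits of length $p$ and constant weight. Over $K$ these contribute $0$.

Modulo $p^e$, fix a set $T$ containing one value from each non-trivial cycle of $\pi_j$. Each orbit has exactly one member in which the first variable $x$ with a value outside $D_{j+1}$ takes a value $d\in T$. For each unconfined $x$ and each $d\in T$, substitute $d$ for $x$, confine all earlier variables, and decrease $k$. This gives an instance of level $j$. Its count is multiplied by $p$, so it is needed only modulo $p^{e-1}$.

The recursion has depth at most $\ell+e$ and fan-out at most $(r|D|)^k(n|D|+1)$.
\end{proof}

\subsection{Simulating Constants}

We state the next lemma in the generality needed in Section~\ref{sec:moduli}. Let $R=K$, or let $R=\mathbb Z/p^e$ and $\F$ be $\{0,1\}$-valued. For a subdomain $U$, put
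\[
\mathbf Z_U(I)=\sum_{\sigma\text{ with values in }U}t^{|\sigma|}\,W(\sigma)\ \in R[t].
\]
Equivalently, a variable with value $d$ contributes a factor $\alpha(d)$, where $\alpha(0)=1$ and $\alpha(d)=t$ otherwise. We write $\alpha(T)=\sum_{d\in T}\alpha(d)$.

Fixing the number of arguments in each bundle turns a signature into an ordinary function on a power of $D$. We call these the \emph{functions of $\F$}. Fix a subdomain $V$. Two values of $V$ are \emph{twins} if exchanging them in a single argument never changes a function of $\F|_V$. Let $\BB$ be the set of twin classes, let $B_0$ be the class of $0$, and let $m_B$ be the number of non-zero values in $B$.

Let $I$ be an instance with constants from $V$. For $y\in U^{\BB}$, obtain $I^y$ by replacing every constant in class $B$ by $y_B$. A \emph{gadget} is an instance $J$ of $\F$, without constants, with distinguished variables $z_B$ for $B\in\BB$. Obtain $I*J$ from the disjoint union of $I$ and $J$ by replacing every constant in class $B$ by $z_B$. Let $\mathsf{iso}(V,U)$ be the number of bijections $V\to U$ that fix $0$ and preserve every signature of $\F$.

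\begin{lemma}\label{lem:const}
There are finitely many gadgets $J_i$, polynomials $\lambda_i\in R[t]$, and $u\in\mathbb Z[t]$ with $u(0)=1$ such that $\Lambda_U(I)=\sum_i\lambda_i\,\mathbf Z_U(I*J_i)$ has the following properties for all $I$ and all subdomains $U$.
\begin{enumerate}
\item[(a)] $\Lambda_U(I)$ is a linear combination of the $\mathbf Z_U(I^y)$, with coefficients independent of $I$.
\item[(b)] If $|U|\le|V|$, then $\Lambda_U(I)=\mathsf{iso}(V,U)\;t^{|V|-1}\,u(t)\,\mathbf Z_V(I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a representative $d_B$ of each class. Call a family $Y=(Y_B)_{B\in\BB}$ of non-empty subsets of $U$ a \emph{blow-up} if
\[
f(y_1,\dots,y_h)=f(d_{B_1},\dots,d_{B_h})
\]
for every function $f$ of $\F$, all classes $B_1,\dots,B_h$, and all $y_i\in Y_{B_i}$. The sets of a blow-up are disjoint, since a common element of $Y_B$ and $Y_{B'}$ would make $d_B$ and $d_{B'}$ twins.

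Fix integers $j_B\ge0$. For each class $B$ take $z_B$ and $j_B$ further variables. Given an assignment to these variables, let $Y_B$ be the set of values taken by those of class $B$. Apply Lemma~\ref{lem:ded} to the set of all assignments with values in $D$, where $M$ consists of all constraints on these variables and $\omega_0$ gives the variables of class $B$ the value $d_B$. We obtain a linear combination of gadgets that is the indicator of $Y$ being a blow-up.

Attach this combination to $I$. By inclusion--exclusion on the values of the further variables, the result over $U$ is
\begin{equation}\label{eq:blow}
\sum_{\text{blow-ups }Y}\ \sum_{y\in\prod_BY_B}\mathbf Z_U(I^y)\prod_{B}\Bigl(\alpha(y_B)\sum_{y_B\in T\subseteq Y_B}(-1)^{|Y_B\setminus T|}\,Q_B(\alpha(T))\Bigr),
\end{equation}
where $Q_B(X)=X^{j_B}$. Taking linear combinations over the $j_B$, we may use any polynomials $Q_B$ with coefficients in $\mathbb Z[t]$. We choose
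\[
Q_{B_0}(X)=\prod_{i=1}^{|V|}(X-it)\prod_{i=0}^{m_{B_0}-1}(X-1-it),\qquad
Q_B(X)=\prod_{i=1}^{m_B-1}(X-it)\quad(B\ne B_0).
\]
This defines the $J_i$ and $\lambda_i$, and (a) follows.

Now let $|U|\le|V|$. Then $Q_{B_0}(\alpha(T))=0$ unless $T$ contains $0$ and at least $m_{B_0}$ other values. So a blow-up contributes to~\eqref{eq:blow} only if $0\in Y_{B_0}$ and $|Y_{B_0}|\geq|B_0|$. The other sets $Y_B$ then avoid $0$, and their factors vanish unless $|Y_B|\ge|B|$. Since $|U|\le|V|$, the sets $Y_B$ partition $U$, with $|Y_B|=|B|$ and $0\in Y_{B_0}$.

These blow-ups are exactly the images of the twin classes under isomorphisms $V\to U$, and each arises from $\prod_Bm_B!$ isomorphisms. For each of them, $\mathbf Z_U(I^y)=\mathbf Z_V(I)$ for all $y$, and only $T=Y_B$ contributes. It remains to note that $\alpha(B)\,Q_B(\alpha(B))=m_B!\,t^{m_B}$ for $B\ne B_0$. For $B_0$ the same holds up to the factor
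\[
u(t)=(1+m_{B_0}t)\prod_{i=1}^{|V|}\bigl(1+(m_{B_0}-i)t\bigr).
\]
As $\sum_Bm_B=|V|-1$, this proves (b).
\end{proof}

\subsection{Hardness for Closed Languages}

This subsection proves the following theorem. Throughout it, $\LL$ satisfies the hypotheses of the theorem and $D$ denotes its domain.

\begin{theorem}\label{thm:core}
Let $\LL$ be closed and not separable, and suppose that $|\Aut(\LL)|$ is non-zero in $K$. Then $\VCSP(\mathcal G)$ is hard over $K$ for some finite $\mathcal G\subseteq\LL$.
\end{theorem}

\subsubsection{Components of the Domain}

For $S\subseteq D^+$, let $a|_S$ be the part of the input $a$ with values in $S$. We say that $a$ is \emph{over} $S$ if $a=a|_S$. For a bundle input $b$, write
\[
b[S\leftarrow a]=a|_S+b|_{D^+\setminus S}.
\]
A partition $S_1,\dots,S_j$ of $C\subseteq D^+$ into non-empty sets is \emph{independent} if
\begin{equation}\label{eq:ind}
s(a)\,s(b)^{j-1}=\prod_{i=1}^js\bigl(b[S_i\leftarrow a]\bigr)
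\end{equation}
for all $s\in\LL$, all inputs $a$ over $C$, and all bases $b$ of $s$ over $C$. A non-empty set is \emph{connected} if it has no independent partition into two parts. For $b=0$, equation~\eqref{eq:ind} says that $s/s(0)$ is multiplicative over the parts.

\begin{lemma}\label{lem:comp}
\begin{enumerate}
\item[(a)] If a partition of $C$ is independent, then every connected subset of $C$ lies in one part.
\item[(b)] $D^+$ has an independent partition into connected sets, which we call \emph{components}.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $C'\subseteq C$ meets $S_1$ and is not contained in it. Let $a$ be an input and $b$ a base of $s$, both over $C'$. Put $a'=b[C'\setminus S_1\leftarrow a]$. The right-hand sides of~\eqref{eq:ind} for $a$ and for $a'$ agree in all factors but the first, which is $s(b[S_1\leftarrow a])$ for $a$ and $s(b)$ for $a'$. Hence $s(a)s(b)=s(b[S_1\leftarrow a])\,s(a')$. So $C'\cap S_1$ and $C'\setminus S_1$ form an independent partition of $C'$.

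(b) The partition with one part is independent. Take an independent partition with as many parts as possible, and suppose that a part $S$ has an independent partition $S',S''$. Let $b$ be a base of $s\in\LL$ and put $c=b|_{D^+\setminus S}$. Then $s_c$ lies in $\LL$ and has the base $b|_S$. Applying~\eqref{eq:ind} to it gives
\[
s(b[S\leftarrow a])\,s(b)=s(b[S'\leftarrow a])\,s(b[S''\leftarrow a]).
\]
So the refined partition is independent, a contradiction.
\end{proof}

Call $C\subseteq D^+$ \emph{bad} if some $s\in\LL$ satisfies one of the following.
\begin{itemize}
\item[(I)] $s(0)\ne0$, and there are compatible $a,a'$ over $C$ with $s(a)\ne0$ and $s(0)s(a+a')\ne s(a)s(a')$.
\item[(II)] $s(0)=0$, and $s$ has a base over $C$.
\end{itemize}

\begin{lemma}
Some component is bad.
\end{lemma}
\begin{proof}
Suppose that $s(0)=0$ for some $s\in\LL$. Take a base of $s$ with as few elements as possible, and write it as $c+b$ where $b$ has one element. Then $s_c\in\LL$ and $s_c(0)=0$, so the component of the value in $b$ satisfies (II).

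Otherwise all members of $\LL$ are non-zero at $0$, and (S2) holds by Lemma~\ref{lem:basic}(b). So (S1) fails for some $s$ and $c$. Passing to $s_c$, we may assume $c=0$. By~\eqref{eq:ind} with $b=0$, the function $s/s(0)$ is multiplicative over the components. Hence (S1) already fails for the restrictions of the two inputs to some component, which satisfies (I).
\end{proof}

From now on, $C$ is a bad component of maximum size. An \emph{embedding} of a set $S\subseteq D^+$ is an injection $h:S\to D^+$ such that $s(ha)=s(a)$, for $s\in\LL$ and $a$ over $S$, whenever $a$ is a bundle input or $s$ has a base over $S$.

\begin{lemma}\label{lem:emb}
The number $\nu$ of embeddings of $C$ divides $|\Aut(\LL)|$. In particular, $\nu\ne0$ in $K$.
\end{lemma}
\begin{proof}
Every automorphism restricts to an embedding of $C$. We show that every embedding $h$ extends to an automorphism. Then $\nu$ is the index of the pointwise stabiliser of $C$.

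A signature has a base over $C$ if and only if it has one over $C'=h(C)$. It follows that $h^{-1}$ is an embedding of $C'$, and that $C'$ is connected and bad. By Lemma~\ref{lem:comp}(a) it lies in a component, which is then bad. By the choice of $C$, the set $C'$ is this component.

Let $\pi$ act as $h$ on $C$, as $h^{-1}$ on $C'$ if $C'\ne C$, and as the identity elsewhere. Then $\pi$ permutes the components and is an embedding on each of them. For all $s\in\LL$, inputs $c$, and bundle inputs $b$, we claim that
\begin{equation}\label{eq:move}
s(c+\pi b)=s(c+b).
\end{equation}
By moving one component at a time into $c$, we may assume that $b$ is over a single component. If either side is non-zero, then $s_c\in\LL$, and the embedding property gives~\eqref{eq:move}.

Now let $s\in\LL$ have the base $b$, and let $a$ be any input. By~\eqref{eq:move}, $s(\pi b)=s(b)$. Let $S$ be a component and put $c=b|_{D^+\setminus S}$. The signature $s_c\in\LL$ has a base over $S$, so
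\[
s\bigl((\pi b)[\pi S\leftarrow\pi a]\bigr)=s\bigl(\pi(a|_S)+\pi c\bigr)=s_c\bigl(\pi(a|_S)\bigr)=s_c(a|_S)=s\bigl(b[S\leftarrow a]\bigr).
\]
Comparing~\eqref{eq:ind} for $(a,b)$ and for $(\pi a,\pi b)$ yields $s(\pi a)=s(a)$.
\end{proof}

\subsubsection{Selecting One Block per Colour Class}

A \emph{block} $v$ consists of variables $x_{v,d}$ for $d\in C$. Our instances have their blocks partitioned into \emph{colour classes}. An assignment is \emph{proper} if
\begin{itemize}
\item[(i)] for each colour class $G$ and each $d\in C$, exactly one of the variables $x_{v,d}$ with $v\in G$ is non-zero, and
\item[(ii)] within each block, the non-zero values are pairwise distinct.
\end{itemize}

\begin{lemma}\label{lem:proper}
For an instance over $\LL$ with $q$ colour classes, the total weight of the proper assignments can be computed with $2^{O(q)}$ queries of parameter at most $q|C|$. The queries arise by identifying variables and pinning variables to $0$.
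\end{lemma}
\begin{proof}
Suppose that the variables of an instance are partitioned into $j$ sets. An assignment of size $j$ has exactly one non-zero variable in each set if and only if no set is entirely zero. The total weight of these assignments is therefore an alternating sum of the values $Z_j$ of the $2^j$ instances in which some of the sets are pinned to $0$. This enforces (i).

Given (i), condition (ii) fails exactly if, for some colour class $G$ and some $d\ne d'$, we have $x_{v,d}=x_{v,d'}$ for all $v\in G$. Any collection of these events is imposed by identifying the corresponding variables, which merges some of the sets in (i). Inclusion--exclusion over the events enforces (ii).
\end{proof}

The \emph{pattern} of a proper assignment on $G$ has two parts. The first is the map $h:C\to D^+$ that sends $d$ to the value of the non-zero variable $x_{v,d}$. The second is the partition $S_1,\dots,S_j$ of $C$ according to the blocks $v$ that contain these variables. By (ii), $h$ is injective on each part. A pattern is \emph{good} if $j=1$ and $h$ is an embedding.

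For an input $a$ over $C$, let $a(v)$ be the list of arguments obtained by replacing each value $d$ by $x_{v,d}$. For a bundle input $b$ and a set $A$ of blocks, put $b(A)=\sum_{v\in A}b(v)$. We write $\langle s;\cdot\rangle$ for the constraint with signature $s$ and the given arguments, with all unused ports pinned to $0$. By Lemma~\ref{lem:basic}(b), it is a constraint over $\LL$.

\begin{lemma}\label{lem:filter}
For a colour class $G$, we can compute in polynomial time a linear combination $\Phi_G$ of sets of constraints on $G$ with the following property. On a proper assignment, $\Phi_G$ is $1$ if the pattern on $G$ is good, and $0$ otherwise. The number of terms is constant, and the signatures come from a fixed finite subset of $\LL$.
\end{lemma}
\begin{proof}
There are finitely many patterns. Let $\omega_0$ be the one with $j=1$ and $h=\mathrm{id}$. We use two kinds of tests.

For $s\in\LL$ and a bundle input $b$ over $C$, the constraint $\langle s;b(G)\rangle$ has the value $s(hb)$. Lemma~\ref{lem:ded} gives a combination $\Phi_1$ that is the indicator of the set $\Omega_1$ of patterns with $s(hb)=s(b)$ for all such $s$ and $b$.

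Next let $s\in\LL$, let $b$ be a base of $s$ over $C$, and let $a$ be an input over $C$. Take the constraints
\[
\bigl\langle s;\ a(v)+b(G\setminus\{v\})\bigr\rangle\qquad(v\in G),
\]
and scale their product by $s(b)^{-|G|}$. Consider a pattern in $\Omega_1$. The constraint of a block that is entirely zero has the value $s(hb)=s(b)$. The constraint of the block that carries $S_i$ receives the input $h(b[S_i\leftarrow a])$. So the value of the test is
\[
g_{s,a,b}=\prod_{i=1}^j\frac{s\bigl(h(b[S_i\leftarrow a])\bigr)}{s(b)},
\]
which depends only on the pattern. Apply Lemma~\ref{lem:ded} on $\Omega_1$ to obtain $\Phi_2$. Then $\Phi_G=\Phi_1\Phi_2$ is the indicator of the patterns in $\Omega_1$ that satisfy
\begin{equation}\label{eq:test}
g_{s,a,b}=s(a)/s(b)\quad\text{for all such }s,a,b.
\end{equation}

Good patterns lie in $\Omega_1$ and satisfy~\eqref{eq:test}. Conversely, take a pattern in $\Omega_1$ that satisfies~\eqref{eq:test}. Use $b[S_i\leftarrow a]$ in place of $a$. All factors except the $i$-th are then $1$, so
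\[
s\bigl(h(b[S_i\leftarrow a])\bigr)=s\bigl(b[S_i\leftarrow a]\bigr).
\]
Substituting this into~\eqref{eq:test} shows that $S_1,\dots,S_j$ is an independent partition of $C$. Since $C$ is connected, Lemma~\ref{lem:comp}(a) gives $j=1$. Now $h$ is injective, and~\eqref{eq:test} together with membership in $\Omega_1$ says that it is an embedding.
\end{proof}

\subsubsection{The Reduction from Counting Cliques}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $H$ be a graph on $\{1,\dots,n\}$ and let $k\ge2$. For each $i\le k$, create a colour class $G_i$ with one block for each vertex. For $i<j\le k$, create a colour class $G_{ij}$ with one block for each edge. The smaller end of such an edge is its end in $G_i$, and the larger one is its end in $G_j$. We call $(G_i,G_{ij})$ and $(G_j,G_{ij})$ \emph{links}. There are $q=k+\binom k2$ colour classes and $k(k-1)$ links.

Apply $\Phi_G$ to every colour class. The proper assignments that survive choose one block and one embedding in each colour class.

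Fix a link $(G,E)$, and let $u(e)\in G$ be the end of $e\in E$. Suppose that the blocks $u^*\in G$ and $e^*\in E$ are chosen, with embeddings $h$ and $h'$. We construct a combination of constraints whose value is a fixed $\kappa\ne0$ if $u(e^*)=u^*$, and $0$ otherwise.

\smallskip\noindent\emph{Case (I).} Take $s,a,a'$ as in (I), and put $\xi=s(a)/s(0)$, $\eta=s(a')/s(0)$ and $\zeta=s(a+a')/s(0)$. Thus $\xi\neq0$ and $\zeta\ne\xi\eta$. We have $s(ha)=s(a)$ and $s(h'a')=s(a')$. Moreover, $s_{ha}$ has the base $0$, so it lies in $\LL$ and is preserved by both embeddings. Hence
\[
s(ha+h'a')=s_{ha}(a')=s(ha+ha')=s(a+a').
\]
Consider two sets of constraints. The first contains $\langle s;a(u(e))+a'(e)\rangle$ for every $e\in E$. The second contains $\langle s;a'(e)\rangle$ for every $e\in E$. To both, add copies of $\langle s;a(u)\rangle$ until each $a(u)$, $u\in G$, occurs exactly $n$ times. Divide every constraint by $s(0)$.

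The second set has the value $\xi^n\eta$. The first has the value $\xi^{n-1}\zeta$ if $u(e^*)=u^*$, and $\xi^n\eta$ otherwise. Their difference is as required, with $\kappa=\xi^{n-1}(\zeta-\xi\eta)$.

\smallskip\noindent\emph{Case (II).} Let $s(0)=0$ and let $b$ be a base of $s$ over $C$. For each $u\in G$, take the constraint
\[
\bigl\langle s;\ b(u)+b(\{e\in E:u(e)\ne u\})\bigr\rangle.
\]
If $u(e^*)=u^*$, then the constraint of $u^*$ receives $hb$ and all others receive $h'b$. The product is $\kappa=s(b)^n$. Otherwise the constraint of $u(e^*)$ receives the empty input, and the product is $0$.

\smallskip
Apply this combination to every link. A choice of blocks is consistent on all links exactly if it lists the vertices of a $k$-clique in increasing order, together with its edges. So the total weight of the proper assignments is
\[
\kappa^{k(k-1)}\cdot\nu^{q}\cdot\#\{k\text{-cliques of }H\}.
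\]
The first two factors are known, and they are non-zero in $K$ by Lemma~\ref{lem:emb}. Expanding all linear combinations gives $2^{O(k^2)}$ instances of polynomial size, to which we apply Lemma~\ref{lem:proper}. All queries have parameter $O(k^2)$ and use a fixed finite subset of $\LL$.
\end{proof}

\subsection{Proof of the Dichotomies}

\begin{corollary}\label{cor:wild}
If $K$ has characteristic $p\ge0$ and $\F$ is not $p$-tame, then $\VCSP(\mathcal G)$ is hard over $K$ for some finite $\mathcal G\subseteq\F^\circ$.
\end{corollary}
\begin{proof}
Take any run $\LL_0,\dots,\LL_\ell$ of Definition~\ref{def:tame}. The set $\LL_\ell$ is closed and not separable, and $|\Aut(\LL_\ell)|\neq0$ in $K$ by Cauchy's theorem. By Theorem~\ref{thm:core}, it has a hard finite subset.

A pinning of a restriction is the restriction of a pinning, and a base of the former is a base of the latter. As $\LL_j$ is closed, it follows that $\LL_{j+1}\subseteq\LL_j|_{\Fix(\pi_j)}$. By Lemma~\ref{lem:basic}(c), a hard finite subset of $\LL_{j+1}$ thus yields one of $\LL_j$.
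\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:zero} and~\ref{thm:p}]
In characteristic $p>0$, Lemma~\ref{lem:basic}(c) lets us replace $\F$ by $\F'$. In characteristic $0$, Lemma~\ref{lem:basic}(a) shows that $0$-tame means separable. In both cases we may assume that $|\Aut(\F)|\ne0$ in $K$.

If $\F$ is tame, apply Lemma~\ref{lem:tame}. Otherwise Corollary~\ref{cor:wild} gives a hard problem whose instances $I$ are instances of $\F$ with constants. Lemma~\ref{lem:const} with $U=V=D$ gives
\[
|\Aut(\F)|\;t^{|D|-1}\,u(t)\,\mathbf Z_D(I)=\sum_i\lambda_i\,\mathbf Z_D(I*J_i).
\]
Since $u(0)=1$, we obtain $Z_k(I)$ from the values $Z_j(I*J_i)$ with $j\le k+|D|-1$.
\end{proof}

\begin{lemma}
If $\F$ is finite and has no bundles, then $\VCSP(\F)$ reduces to $\#\Clique$ in characteristic $0$, and to $\#_p\Clique$ in characteristic $p$.
\end{lemma}
\begin{proof}
Encode an assignment of size $k$ as an increasing list $q_1,\dots,q_k$ of variable--value pairs. Let $n_\lambda$ be the number of constraints that take the value $\lambda$. There are constantly many values $\lambda$, and the vector $(n_\lambda)$ determines the weight.

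Each constraint depends on at most $r$ variables. So M\"obius inversion writes $n_\lambda$ as a sum, over the sets $T\subseteq[k]$ with $|T|\le r$, of integers that depend only on $(q_i)_{i\in T}$. These integers are polynomially bounded and computable in polynomial time.

Fix one of the polynomially many vectors $(n_\lambda)$, and introduce variables for the partial sums. The assignments with this vector become the solutions of a CSP of bounded arity, with $f(k)$ constraints and a domain of FPT size. Form the graph whose vertices are the satisfying tuples of these constraints, and join consistent tuples of different constraints. The solutions correspond bijectively to its $f(k)$-cliques.
\end{proof}

\section{Counting Modulo Every Integer}\label{sec:moduli}

Let $\F$ be $\{0,1\}$-valued. By the Chinese remainder theorem, it suffices to prove Theorem~\ref{thm:m} for $m=p^e$. We work over $R=\mathbb Z/p^e$, and tameness refers to the field $\mathbb F_p$. Subdomains $U,V$ are \emph{isomorphic} if $\mathsf{iso}(V,U)>0$. Isomorphic subdomains have the same polynomial on every instance without constants.

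\begin{lemma}\label{lem:exp}
There are pairwise non-isomorphic subdomains $V$ and coefficients $c_V\in R$ such that $c_V\,|\Aut(\F|_V)|\ne0$ in $R$ for each of them, and
\[
\mathbf Z_D(I)=\sum_Vc_V\,\mathbf Z_V(I)
\]
for every instance $I$ without constants.
\end{lemma}
\begin{proof}
Start with the single term $\mathbf Z_D$, and process subdomains in order of decreasing size. The sum $\sum_{0\in U\subseteq V}(-1)^{|V\setminus U|}\,\mathbf Z_U(I)$ counts the solutions over $V$ that use every non-zero value of $V$. The group $\Aut(\F|_V)$ acts freely on them and preserves their size. So if $c_V|\Aut(\F|_V)|=0$, then $c_V$ annihilates this sum. In that case replace $c_V\mathbf Z_V$ by the resulting combination of terms $\mathbf Z_U$ with $U\subsetneq V$, and collect isomorphic terms.
\end{proof}

Call the subdomains produced by this procedure \emph{essential}. The next theorem is the precise form of Theorem~\ref{thm:m}.

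\begin{theorem}
If $\F|_V$ is $p$-tame for every essential $V$, then counting solutions of size $k$ modulo $p^e$ is FPT. Otherwise it is $\MW$-hard.
\end{theorem}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:exp} and~\ref{lem:tame}.

For the second, call a subdomain $U$ tame if $\F|_U$ is $p$-tame. Let $V$ be a largest essential subdomain that is not tame. We use the notation of Lemma~\ref{lem:const} for this $V$. By Corollary~\ref{cor:wild}, it is $\MW$-hard to compute the coefficient of $t^k$ in $\mathbf Z_V(I)$ modulo $p$, for instances $I$ with constants from $V$ over a fixed finite part of $\F$. We reduce this problem to ours. We may assume that $\#_p\Clique$ is not FPT, since otherwise it reduces to every problem.

Let $U$ be essential and tame, and let $y\in U^{\BB}$. By Lemma~\ref{lem:tame}, the coefficients of $\mathbf Z_U(I^y)$ can be computed modulo $p$ in FPT time. By our assumption, those of $\mathbf Z_V(I)$ cannot. So there is a fixed instance $A_{U,y}$ with constants from $V$ such that
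\[
\mathbf Z_V(A_{U,y})\not\equiv\mathbf Z_U(A_{U,y}^{\,y})\pmod p.
\]
Given $I$, form the formal linear combination
\[
\hat I=I\cdot\prod_{U,y}\Bigl(A_{U,y}-\mathbf Z_U(A_{U,y}^{\,y})\Bigr),
\]
where the product of instances is their disjoint union. It has constantly many terms, with coefficients in $R[t]$. We extend all notation linearly.

Our polynomials are multiplicative under disjoint union. Hence $\mathbf Z_U(\hat I^y)=0$ for all tame essential $U$ and all $y$. Also $\mathbf Z_V(\hat I)=g(t)\,\mathbf Z_V(I)$, for a fixed polynomial $g$ that is non-zero modulo $p$.

By Lemma~\ref{lem:exp},
\[
\sum_i\lambda_i\,\mathbf Z_D(\hat I*J_i)=\sum_{U\text{ essential}}c_U\,\Lambda_U(\hat I).
\]
The terms with $U$ tame vanish by Lemma~\ref{lem:const}(a). Every other $U\ne V$ has $|U|\le|V|$ and is not isomorphic to $V$, so its term vanishes by Lemma~\ref{lem:const}(b). The sum therefore equals
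\[
c_V\,|\Aut(\F|_V)|\;t^{|V|-1}\,u(t)\,g(t)\,\mathbf Z_V(I).
\]
The scalar in front is non-zero in $R$, so it is a unit times $p^j$ with $j<e$. Dividing by it, we obtain $t^{|V|-1}u(t)g(t)\,\mathbf Z_V(I)$ modulo $p$. The fixed factor $t^{|V|-1}ug$ is non-zero in $\mathbb F_p[t]$. Thus the coefficient of $t^k$ in $\mathbf Z_V(I)$ modulo $p$ is determined by queries of parameter at most $k+O(1)$.
\end{proof}

\end{document}
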